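\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem*{genas}{General Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}
\newtheorem{Construction}[thm]{Construction}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tconv}{tconv}
\DeclareMathOperator{\vertices}{vert}

\title{Mustafin varieties, Gauss's lemma and tropical convexity}
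\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Mustafin variety is the model of projective space over a discrete valuation ring determined by finitely many lattices. Hahn and Li \cite{HL} showed that its special fiber is a union of closures of images of rational maps, one for each lattice class in the convex hull of the given ones. They also showed that for lattices in one apartment the vertices of a tropical polytope suffice. Their proof draws on the Hilbert scheme of the diagonal, Faltings' work on convex configurations, multidegrees and tropical intersection theory. In this paper, we prove both statements, as equalities of schemes, without any of these tools. The main step is a membership criterion for products of lattices of linear forms, which we obtain from Gauss's lemma by dividing by a general linear form. The reducedness of the special fiber is part of the conclusion, and the residue field only has to be infinite.
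\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Each lattice in a vector space over a discretely valued field gives an integral model of the associated projective space, and a Mustafin variety is the join of finitely many such models. The construction goes back to the work of Mumford \cite{Mum} and Mustafin \cite{Mus} on non-archimedean uniformisation. Faltings \cite{Fal} analysed it for convex sets of lattices, and Cartwright, H\"abich, Sturmfels and Werner \cite{CHSW} developed the theory for arbitrary finite sets. Building on these results, Hahn and Li \cite{HL} described the special fiber by explicit rational maps. They applied this description to the classification of its components, to multiview varieties and to linked Grassmannians. In this paper, we give a short and self-contained proof of their description.\vspace{\baselineskip}

Throughout, $K$ is a field with a discrete valuation $\val\colon K\to\ZZ\cup\{\infty\}$, valuation ring $R$ and residue field $k$, and $\pi$ is an element of valuation $1$. Let $V$ be a $K$-vector space of dimension $d\ge1$. A \textit{lattice} $L$ is the $R$-span of a basis of $V$, and $[L]$ is its class up to scaling by $K^\times$. We put $L^*=\{\ell\in V^*:\ell(L)\subset R\}$, $\PP(L)=\Proj\Sym L^*$ and $\PP(V)=\Proj\Sym V^*$. A \textit{point configuration} is a list $\Gamma=(L_1,\dots,L_n)$ of $n\ge1$ lattices, in which we allow repeated classes.

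\begin{Definition}[Mustafin varieties]
Each $\PP(L_i)$ has generic fiber $\PP(V)$, so there is a diagonal morphism
\[\Delta\colon\PP(V)\longrightarrow\PP(L_1)\times_R\dots\times_R\PP(L_n).\]
The \textit{Mustafin variety} $\M(\Gamma)$ is the reduced closure of its image. The \textit{special fiber} is the scheme $\M(\Gamma)_k=\M(\Gamma)\otimes_Rk$.
\end{Definition}

In \cite{HL} the field $k$ is algebraically closed. A weaker hypothesis is enough here.

\begin{genas}
The field $k$ is infinite.
\end{genas}

Any lattice $L$ can be rescaled to lie in $L_i$ but not in $\pi L_i$. Doing this for each $i$ and reducing modulo $\pi$ gives a rational map $\PP(L)_k\dashrightarrow\prod_i\PP(L_i)_k$. Let $X_{\Gamma,[L]}$ be the closure of its image (see Construction \ref{con:var}). Following \cite{HL}, we consider the reduced schemes
\[\widetilde{\M}(\Gamma)=\bigcup_{[L]\in\conv(\Gamma)}X_{\Gamma,[L]}\qquad\textrm{and}\qquad\widetilde{\M}^r(\Gamma)=\bigcup_{[L]\in\vertices(\Gamma)}X_{\Gamma,[L]}.\]
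Here $\conv(\Gamma)$ is the convex hull of $\Gamma$. The second scheme is defined when $\Gamma$ lies in one apartment, and $\vertices(\Gamma)$ is then the set of polyhedral vertices of the convex hull (see subsection \ref{sub:build}). The result we reprove is \cite[Theorem 1.2]{HL}.

\begin{thm}[Hahn--Li]
\label{thm:main}
The following are equalities of closed subschemes of $\prod_i\PP(L_i)_k$.
\begin{enumerate}
\item For every point configuration $\Gamma$,
\[\M(\Gamma)_k=\widetilde{\M}(\Gamma).\]
\item For every point configuration $\Gamma$ contained in one apartment,
\[\M(\Gamma)_k=\widetilde{\M}^r(\Gamma).\]
\end{enumerate}
In particular, $\M(\Gamma)_k$ is reduced.
\end{thm}

The proof of (1) in \cite{HL} has three substantial inputs. The first is the reducedness of $\M(\Gamma)_k$ \cite[Theorem 2.3]{CHSW}, which rests on the theorem of Cartwright and Sturmfels on the Hilbert scheme of the diagonal \cite[Theorem 2.1]{CS}. The second is Faltings' count of the components for convex $\Gamma$ \cite{Fal}. The third is a Chow ring argument that compares the components for $\Gamma$ and for $\conv(\Gamma)$ \cite[Lemma 2.4]{CHSW}. The proof of (2) uses Li's multidegree formula \cite{Li}, stable intersections of tropical hyperplanes and a perturbation to general position.

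There are other approaches to parts of this picture. In one apartment, $\M(\Gamma)$ has a toric description by mixed subdivisions \cite[Section 4]{CHSW}. Conca, De Negri and Gorla \cite{CDG} extended the radicality theorem of \cite{CS} by means of multigraded generic initial ideals. Convex configurations and the related linked projective spaces have been studied through quiver representations, see \cite{HZ,DEV}.

Our proof uses none of these results. We compute the ideal of the special fiber directly from the following criterion. For a nonzero vector $v\in V$ and a lattice $L$, put
\[\nu_i(v)=\max\{s\in\ZZ:v\in\pi^sL_i\},\qquad\nu_i(L)=\max\{s\in\ZZ:L\subset\pi^sL_i\}.\]
For $a\in\ZZ_{\ge0}^n$, write $|a|=\sum_ia_i$ and $\nu_a=\sum_ia_i\nu_i$. Let
\[A_a=(L_1^*)^{a_1}\cdots(L_n^*)^{a_n}\subset\Sym^{|a|}V^*\]
be the $R$-span of the products having $a_i$ factors from $L_i^*$ for each $i$, with $A_0=R$. Finally, for a polynomial $F$ on $V$, let $\val_L(F)$ be the least valuation of a coefficient of $F$ in the coordinates given by a basis of $L$.

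\begin{thm}
\label{thm:prod}
For $a\in\ZZ_{\ge0}^n$ and $F\in\Sym^{|a|}V^*$, the following are equivalent:
\begin{enumerate}[(i)]
\item $F\in A_a$;
\item $\val F(v)\ge\nu_a(v)$ for all nonzero $v\in V$;
\item $\val_L(F)\ge\nu_a(L)$ for all $[L]\in\conv(\Gamma)$.
\end{enumerate}
\end{thm}

Condition (i) describes the equations of $\M(\Gamma)_k$, and the inequality in (iii) describes the equations of $X_{\Gamma,[L]}$. This gives Theorem \ref{thm:main} (1). In one apartment, the inequality in (iii) is a system of affine-linear inequalities on each cell of the tropical polytope. It can therefore be tested at the vertices, which gives Theorem \ref{thm:main} (2).

Theorem \ref{thm:prod} is modelled on a theorem of Conca and Herzog \cite{CH}: ideals $I_1,\dots,I_m$ generated by linear forms over a field satisfy $I_1\cdots I_m=\bigcap_{T\neq\emptyset}(\sum_{i\in T}I_i)^{|T|}$. We do not use their theorem, but we borrow from them the idea of treating such products by induction modulo a general linear form. The view of lattices as norms is that of Goldman and Iwahori \cite{GI}. The lattice that we attach to a vector in the proof of Theorem \ref{thm:prod} is a variant of the nearest point map of tropical convexity \cite{DS,JSY}. Testing inequalities at the vertices of a subdivision is a familiar step in the theory of toric degenerations.

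The paper is organised as follows. Section \ref{sec:pre} collects standard facts on valuations, convex hulls and the equations of $\M(\Gamma)$, with their proofs. In subsection \ref{sub:const}, we construct the varieties $X_{\Gamma,[L]}$ and find their equations. Theorem \ref{thm:prod} is proved in subsection \ref{sub:prod}, and the two parts of Theorem \ref{thm:main} follow in subsections \ref{sub:one} and \ref{sub:two}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Gauss valuations}
For $F\neq0$, the number $\val_L(F)$ is the largest $s$ with $F\in\pi^s\Sym L^*$, so it does not depend on the basis of $L$. Replacing $L$ by $\pi L$ raises $\nu_i(L)$ by $1$, and it raises $\val_L(F)$ by $m$ if $F$ is homogeneous of degree $m$. Hence the inequality in Theorem \ref{thm:prod} (iii) depends only on $[L]$. The first formula below is Gauss's lemma.

\begin{Lemma}
\label{lem:gauss}
For a lattice $L$ and polynomials $F,G$ on $V$, we have
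\[\val_L(FG)=\val_L(F)+\val_L(G)\qquad\textrm{and}\qquad\val_L(F)=\min_{0\neq v\in L}\val F(v).\]
\end{Lemma}

\begin{proof}
We may assume that $F,G\neq0$ and, after scaling them, that $\val_L(F)=\val_L(G)=0$. Their reductions $\overline F,\overline G$ are then nonzero polynomials on $L/\pi L$. Thus $\overline F\,\overline G\neq0$. Moreover, $F(L)\subset R$, and $\overline F$ is nonzero at some nonzero vector because $k$ is infinite.
\end{proof}

\subsection{Bruhat-Tits buildings and tropical convexity}
\label{sub:build}
The lattice classes are the vertices of the Bruhat-Tits building of $\mathrm{PGL}(V)$. A set of classes is \textit{convex} if, together with $[L]$ and $[L']$, it contains $[\pi^sL\cap\pi^tL']$ for all $s,t\in\ZZ$. The smallest convex set containing $[L_1],\dots,[L_n]$ is denoted by $\conv(\Gamma)$. The next lemma is well known, see \cite{Fal,JSY}.

\begin{Lemma}
\label{lem:conv}
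The set $\conv(\Gamma)$ consists of the classes $[\pi^{s_1}L_1\cap\dots\cap\pi^{s_n}L_n]$ with $s\in\ZZ^n$, and it is finite.
\end{Lemma}

\begin{proof}
Choose $N$ such that $L_j\subset\pi^{-N}L_i$ for all $i,j$. The listed classes form a convex set, and they lie in $\conv(\Gamma)$. They include each $[L_j]$, as one sees by taking $s_j=0$ and $s_i=-N$ for $i\neq j$. This proves the first claim. For the second, scale so that $\max_is_i=0$. The intersection then lies in some $L_j$, so it does not change if every $s_i<-N$ is replaced by $-N$. Hence the vectors $s\in\{-N,\dots,0\}^n$ suffice.
\end{proof}

The rest of this subsection is needed only for Theorem \ref{thm:main} (2). Fix a basis $e_1,\dots,e_d$ of $V$. The corresponding \textit{apartment} has as vertices the classes of the lattices
\[\Lambda_u=\pi^{-u_1}Re_1+\dots+\pi^{-u_d}Re_d,\qquad u\in\ZZ^d.\]
We identify $[\Lambda_u]$ with the image of $u$ in $\RR^d/\RR\one$, where $\one=(1,\dots,1)$. Suppose that $\Gamma$ lies in this apartment, say $L_i=\Lambda_{p_i}$. By Lemma \ref{lem:conv}, $\conv(\Gamma)$ consists of the coordinatewise minima
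\begin{equation}
\label{equ:min}
u=\min_i\,(p_i-s_i\one),\qquad s\in\ZZ^n.
\end{equation}
Allowing $s\in\RR^n$ gives the tropical polytope $\tconv(\Gamma)$. For $u\in\RR^d$, put
\[\nu_i(u)=\min_j\,(p_{ij}-u_j),\]
so that $\nu_i(u)=\nu_i(\Lambda_u)$ for integral $u$. Let $J_i(u)$ be the set of indices $j$ that attain this minimum. The \textit{cell} of $u$ is
\[\sigma(u)=\{w\in\RR^d/\RR\one:J_i(w)\supset J_i(u)\textrm{ for all }i\}.\]
It is the polyhedron defined by the inequalities
\begin{equation}
\label{equ:cell}
w_l-w_j\le p_{il}-p_{ij}\qquad(1\le i\le n,\ j\in J_i(u),\ 1\le l\le d).
\end{equation}
A \textit{polyhedral vertex} is a point $w$ with $\sigma(w)=\{w\}$, and $\vertices(\Gamma)$ is the set of these points. This is the polyhedral structure used in \cite{HL}: the cells are those cut out by the max-plus hyperplanes at $p_1,\dots,p_n$, and the bounded ones make up $\tconv(\Gamma)$ \cite{DS}. We need only the following part of the theory of Develin and Sturmfels.

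\begin{Lemma}
\label{lem:cell}
We have $\vertices(\Gamma)\subset\conv(\Gamma)$. For every $u\in\conv(\Gamma)$, the cell $\sigma(u)$ is a polytope whose extreme points lie in $\vertices(\Gamma)$.
\end{Lemma}

\begin{proof}
Let $w\in\vertices(\Gamma)$, normalised by $w_1=0$. Suppose that $T\subset\{1,\dots,d\}$ is nonempty and that each $J_i(w)$ is contained in $T$ or disjoint from $T$. Adding a small constant to the coordinates in $T$ changes no $J_i(w)$, so $\sigma(w)=\{w\}$ forces $T=\{1,\dots,d\}$. Taking $T=\{j:w_j\in\ZZ\}$ shows that $w$ is integral. Taking $T=\bigcup_iJ_i(w)$ shows that $w=\min_i(p_i-\nu_i(w)\one)$. Hence $w\in\conv(\Gamma)$.

Now let $u$ be as in (\ref{equ:min}). For every $j$ there is an $i$ with $u_j=p_{ij}-s_i$, and then $j\in J_i(u)$. So (\ref{equ:cell}) bounds all differences $w_l-w_j$, and $\sigma(u)$ is a polytope. An extreme point $w$ is determined by the inequalities (\ref{equ:cell}) that are equalities at $w$. For each of these we have $j,l\in J_i(w)$, so it is an equality on all of $\sigma(w)$. Thus $\sigma(w)=\{w\}$.
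\end{proof}

\subsection{Mustafin varieties}
The product $\prod_i\PP(L_i)$ has the $\ZZ^n$-graded coordinate ring
\[S=\Sym L_1^*\otimes_R\dots\otimes_R\Sym L_n^*.\]
We view $P\in S_a$ as a polynomial on $V^n$ and write $\overline P$ for its image in $S/\pi S$. The pullback of $P$ under $\Delta$ is the form $P^\Delta(v)=P(v,\dots,v)$, and $P\mapsto P^\Delta$ maps $S_a$ onto $A_a$.

Since $\PP(V)$ is reduced, $\M(\Gamma)$ is the scheme-theoretic image of $\Delta$. It is therefore defined by the graded ideal $I$ with $I_a=\{P\in S_a:P^\Delta=0\}$, and $\M(\Gamma)_k$ is defined by the image $\overline I$ of $I$ in $S/\pi S$. For $P\in S_a$, we have $\overline P\in\overline I$ if and only if $(P-\pi Q)^\Delta=0$ for some $Q\in S_a$. In other words,
\begin{equation}
\label{equ:ideal}
\overline P\in\overline I\quad\Longleftrightarrow\quad\pi^{-1}P^\Delta\in A_a.
\end{equation}

\section{Special fibers of Mustafin varieties}

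\subsection{Constructing the varieties \texorpdfstring{$X_{\Gamma,[L]}$}{X}}
\label{sub:const}

\begin{Construction}
\label{con:var}
Let $L$ be a lattice. Multiplication by $\pi^{-\nu_i(L)}$ maps $L$ into $L_i$ but not into $\pi L_i$. It therefore induces a nonzero linear map $\varphi_i\colon L/\pi L\to L_i/\pi L_i$. We let $X_{\Gamma,[L]}$ be the reduced closure of the image of the rational map
\[(\varphi_1,\dots,\varphi_n)\colon\PP(L)_k\dashrightarrow\PP(L_1)_k\times\dots\times\PP(L_n)_k.\]
It is irreducible and does not change when $L$ is rescaled.
\end{Construction}

\begin{Remark}
This is \cite[Construction 3.1]{HL} without coordinates; the maps $\varphi_i$ appear in this form in \cite{HZ}. Hahn and Li choose $g_i\in\mathrm{GL}(V)$ with $g_iL=L_i$, scale the matrix of $g_i^{-1}$ in a basis of $L$ so that the least valuation of an entry is $0$, and reduce modulo $\pi$. The scaled map is $\pi^{-\nu_i(L)}g_i^{-1}$. Its reduction becomes $\varphi_i$ once the target $L/\pi L$ is identified with $L_i/\pi L_i$ by $g_i$.
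\end{Remark}

\begin{Example}
Let $d=2$, $L_1=\Lambda_{(0,0)}$ and $L_2=\Lambda_{(0,2)}$. In coordinates $x_1,x_2$ on $L_1$ and $y_1,y_2$ on $L_2$, the equation of $\M(\Gamma)$ is $x_1y_2=\pi^2x_2y_1$, and that of $\M(\Gamma)_k$ is $x_1y_2=0$. The convex hull consists of $(0,0)$, $(0,1)$ and $(0,2)$, which give the varieties
\[\PP^1\times\{(1:0)\},\qquad\{(0:1)\}\times\{(1:0)\},\qquad\{(0:1)\}\times\PP^1.\]
The two lines come from the two polyhedral vertices.
\end{Example}

\begin{Lemma}
\label{lem:van}
Let $L$ be a lattice and $P\in S_a$. Then $\overline P$ vanishes on $X_{\Gamma,[L]}$ if and only if
\[\val_L(\pi^{-1}P^\Delta)\ge\nu_a(L).\]
\end{Lemma}

\begin{proof}
The form $\overline P$ vanishes on $X_{\Gamma,[L]}$ if and only if $\overline P(\varphi_1(x),\dots,\varphi_n(x))$ is the zero polynomial on $L/\pi L$. This polynomial is the reduction of
\[P\bigl(\pi^{-\nu_1(L)}v,\dots,\pi^{-\nu_n(L)}v\bigr)=\pi^{-\nu_a(L)}P^\Delta(v)\in\Sym L^*.\]
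Hence it is zero exactly when $\val_L(P^\Delta)-\nu_a(L)\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prod}}
\label{sub:prod}
If $\ell\in L_i^*$, then $\val\ell(v)\ge\nu_i(v)$ for all $v\neq0$. Hence (i) implies (ii).

Every nonzero $v\in L$ satisfies $\nu_a(v)\ge\nu_a(L)$, so (ii) implies (iii) by Lemma \ref{lem:gauss}. Conversely, assume (iii) and let $v\neq0$. The lattice
\[L=\pi^{\nu_1(v)}L_1\cap\dots\cap\pi^{\nu_n(v)}L_n\]
contains $v$, has its class in $\conv(\Gamma)$ and satisfies $\nu_i(L)\ge\nu_i(v)$ for all $i$. Therefore
\[\val F(v)\ge\val_L(F)\ge\nu_a(L)\ge\nu_a(v).\]
So (ii) and (iii) are equivalent.

It remains to show that a form $F$ satisfying (ii) and (iii) lies in $A_a$. We argue by induction on $d+|a|$, for all $V$ and $\Gamma$ at once. If $a=0$, then $F$ is a constant and (ii) says that $F\in R$. Otherwise we may assume that $a_1>0$, and we put $a'=(a_1-1,a_2,\dots,a_n)$.\medskip

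\textit{Step 1: Choosing a linear form.} We claim that there is an $\ell\in L_1^*$ with
\begin{equation}
\label{equ:generic}
\val_L(\ell)=\nu_1(L)\qquad\textrm{for all }[L]\in\conv(\Gamma).
\end{equation}
Represent each class by the lattice $L$ with $\nu_1(L)=0$, and pick $v_L\in L\setminus\pi L_1$. By Lemma \ref{lem:conv}, this gives finitely many nonzero vectors $\overline{v_L}\in L_1/\pi L_1$. As $k$ is infinite, some linear form on $L_1/\pi L_1$ vanishes at none of them. Let $\ell\in L_1^*$ be a lift of it. Then $\ell(L)\subset R$ and $\ell(v_L)$ is a unit, so $\val_L(\ell)=0$, as claimed.\medskip

\textit{Step 2: Restricting to $H=\ker\ell$.} We claim that there is a $G\in A_a$ with $G|_H=F|_H$. If $d=1$, then $H=0$ and we take $G=0$. If $d>1$, the modules $N_i=L_i\cap H$ are lattices in $H$. Since $\pi^sN_i=\pi^sL_i\cap H$, the form $F|_H$ satisfies (ii) for the configuration $(N_1,\dots,N_n)$. By induction,
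\[F|_H\in(N_1^*)^{a_1}\cdots(N_n^*)^{a_n}.\]
The quotient $L_i/N_i\cong\ell(L_i)$ is free, so $N_i$ is a direct summand of $L_i$. Thus every element of $N_i^*$ extends to an element of $L_i^*$. Writing $F|_H$ as a sum of products and extending each factor gives $G$.\medskip

\textit{Step 3: Dividing by $\ell$.} As $F-G$ vanishes on $H$, we have $F-G=\ell F'$ with $F'\in\Sym^{|a'|}V^*$. The form $F$ satisfies (iii) by assumption, and $G$ does because it satisfies (i). By Gauss's lemma and (\ref{equ:generic}),
\[\val_L(F')=\val_L(F-G)-\val_L(\ell)\ge\nu_a(L)-\nu_1(L)=\nu_{a'}(L)\]
for all $[L]\in\conv(\Gamma)$. So $F'$ satisfies (iii), and hence (ii), for $a'$. By induction $F'\in A_{a'}$, and therefore $F=G+\ell F'\in A_a$.\qed

\subsection{Proof of Theorem \ref{thm:main} (1)}
\label{sub:one}
Let $P\in S_a$ and put $F=\pi^{-1}P^\Delta$. Applying (\ref{equ:ideal}), Theorem \ref{thm:prod} and Lemma \ref{lem:van} in turn, we obtain
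\begin{align*}
\overline P\in\overline I\quad&\Longleftrightarrow\quad F\in A_a\\
&\Longleftrightarrow\quad\val_L(F)\ge\nu_a(L)\textrm{ for all }[L]\in\conv(\Gamma)\\
&\Longleftrightarrow\quad\overline P\textrm{ vanishes on }X_{\Gamma,[L]}\textrm{ for all }[L]\in\conv(\Gamma).
\end{align*}
Thus the ideal $\overline I$, which defines the scheme $\M(\Gamma)_k$, is the multihomogeneous vanishing ideal of $\widetilde{\M}(\Gamma)$.\qed

\subsection{Proof of Theorem \ref{thm:main} (2)}
\label{sub:two}
By Lemma \ref{lem:cell}, $\widetilde{\M}^r(\Gamma)\subset\widetilde{\M}(\Gamma)$. In view of part (1), it suffices to show that if $P\in S_a$ and $\overline P$ vanishes on $\widetilde{\M}^r(\Gamma)$, then $\overline P$ vanishes on $X_{\Gamma,[\Lambda_u]}$ for every $u\in\conv(\Gamma)$.

Write $\pi^{-1}P^\Delta=\sum_{|b|=|a|}c_bx^b$ in the coordinates $x_1,\dots,x_d$ dual to $e_1,\dots,e_d$. For $w\in\ZZ^d$, the forms $\pi^{w_j}x_j$ are a basis of $\Lambda_w^*$, so
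\[\val_{\Lambda_w}(\pi^{-1}P^\Delta)=\min_b\bigl(\val(c_b)-\langle b,w\rangle\bigr).\]
By Lemma \ref{lem:van}, $\overline P$ vanishes on $X_{\Gamma,[\Lambda_w]}$ if and only if
\begin{equation}
\label{equ:affine}
\langle b,w\rangle+\sum_{i=1}^na_i\nu_i(w)\le\val(c_b)\qquad\textrm{for all }b.
\end{equation}
Since $|b|=|a|$, the left hand side is a well-defined function of $w\in\RR^d/\RR\one$. It is affine-linear on $\sigma(u)$, because there $\nu_i(w)=p_{ij}-w_j$ for any fixed $j\in J_i(u)$. By Lemma \ref{lem:cell} and the assumption on $\overline P$, the inequalities (\ref{equ:affine}) hold at the extreme points of the polytope $\sigma(u)$. They therefore hold on all of $\sigma(u)$, and in particular at $u$.\qed

\end{document}
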